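\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ww}{{\bf w}}
\newcommand{\yy}{{\bf y}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\bg}{{\bf g}}
\newcommand{\veps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof}]}{$\blacksquare$\end{trivlist}}

\begin{document}

\title{The exact sample size for Hutchinson's trace estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hutchinson's method estimates the trace of a symmetric positive semi-definite matrix by averaging $N$ quadratic forms in random sign vectors. We determine its worst-case probability of missing a relative tolerance $\veps\le 1$. If $N\veps\ge K$ for some $K>8$, and $N$ exceeds a constant depending only on $K$, then this probability is exactly $\Pr(|\chi^2_N/N-1|>\veps)$. The number $8$ cannot be lowered.

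This gives a necessary and sufficient condition on the sample size whenever the tolerance or the failure probability is small enough. It replaces the sufficient bound of Roosta-Khorasani and Ascher and its later refinements, and it shows that the Hutchinson and Gaussian estimators have the same worst case. We also prove a fully explicit bound, valid for every $N$, whose sample size is asymptotically optimal as $\veps\to0$.
\end{abstract}

\section{Introduction}

Many computations call for the trace of a large matrix $A$ that can only be applied to vectors. The usual remedy, going back to Girard~\cite{gi} and Hutchinson~\cite{hu}, is the average
\[
tr_D^N(A):=\frac1N\sum_{i=1}^N \ww_i^tA\ww_i
\]
over independent random vectors $\ww_i$. Their entries are independent random signs for Hutchinson's estimator ($D=H$), and standard normal variables for the Gaussian estimator ($D=G$). For a symmetric positive semi-definite (SPSD) matrix $A$ and tolerances $\veps,\delta\in(0,1]$, one asks which $N$ ensure
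\begin{equation}\label{goal}
\Pr\big(|tr_D^N(A)-tr(A)|\le\veps\, tr(A)\big)\ge1-\delta .
\end{equation}

Avron and Toledo~\cite{at} gave the first answer for $D=H$, with a term involving the rank of $A$. Roosta-Khorasani and Ascher~\cite{ra} removed that term and obtained the sufficient condition
\begin{equation}\label{six}
N\ge 6\veps^{-2}\ln(2/\delta).
\end{equation}
Their proof uses estimates of Achlioptas~\cite{ac}, and it yields in fact
\begin{equation}\label{four}
N\ge\frac{4\ln(2/\delta)}{\veps^2(1-2\veps/3)} ;
\end{equation}
see also~\cite{gp}. Later work treats indefinite matrices~\cite{ck} and gives sharp moment bounds for rank one~\cite{st}. For projection matrices, Pinelis~\cite{pi} had bounded the upper tail by $2e^3/9$ times a chi-squared tail. All of these results pass from moments to tail probabilities, and lose at least a constant factor in $\delta$ in doing so.\footnote{A bound with leading term $2\veps^{-2}\ln(1/\delta)$ is stated in the preprint~\cite{sk}. For small $\veps$ and $\delta$ it lies below the necessary bound of Theorem~\ref{necessary}, so we do not compare with it. Methods such as Hutch++~\cite{mm} need fewer products, but they change the estimator.}

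For $D=G$ nothing needs to be lost. Roosta-Khorasani, Sz\'ekely and Ascher~\cite{rsa} proved that for $N\veps>1$ the worst-case failure probability is
\[
q_N(\veps):=\Pr\big(|\chi_N^2/N-1|>\veps\big).
\]
Hallman~\cite{ha} extended their analysis, and remarked that the technique does not apply to Hutchinson's estimator because its distribution is discrete.

Here we solve the corresponding problem for $D=H$. Let
\[
p_N(\veps):=\sup_A\Pr\big(|tr_H^N(A)-tr(A)|>\veps\, tr(A)\big),
\]
where the supremum is over SPSD matrices of all sizes. Theorem~\ref{main} states that for every $K>8$ there is an $N_0(K)$ such that
\begin{equation}\label{identity}
p_N(\veps)=q_N(\veps)\qquad\text{whenever } N\ge N_0(K)\text{ and } K/N\le\veps\le1 .
\end{equation}
Theorem~\ref{eight} shows that this is false for every $K<8$. The condition $N\veps\ge K$ is mild, since useful sample sizes are of order $\veps^{-2}$. Consequently, if $\delta\le1/2$ and either $\veps$ or $\delta$ is below an absolute constant, then \eqref{goal} holds for all SPSD matrices \emph{if and only if}
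\begin{equation}\label{exact}
q_N(\veps)\le\delta .
\end{equation}
We have not computed $N_0(K)$. We therefore add an explicit bound for all $N$, Theorem~\ref{explicit}, whose sample size for fixed $\delta$ is within a factor $1+o(1)$ of the optimum as $\veps\to0$.

The proof of \eqref{identity} balances two effects. For $tr(A)=1$, one Hutchinson sample has variance $2(1-\Delta)$ for some $\Delta=\Delta(A)>0$, against $2$ in the worst Gaussian case. This is a gain. On the other hand, the sample may live on a lattice, which is a loss. We show that the estimator is smooth on every scale larger than $8\Delta/N$, and that all the remaining errors are also proportional to $\Delta$. This proportionality is essential, because $\Delta$ can be arbitrarily small while $N$ stays fixed. To obtain it we adapt the multiplicative inequality of Bentkus and G\"otze~\cite{bg} from the central limit theorem for quadratic forms.

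Section~\ref{one} collects estimates for a single sample, and Section~\ref{bounds} derives the bounds on $N$. Section~\ref{numer} compares them numerically, and Section~\ref{concl} concludes.

Throughout, $\ww$ is a vector of independent random signs, $g$ is a standard normal variable with distribution function $\Phi$, and $\bg$ is a standard normal vector. Primes on random quantities denote independent copies. The letters $C$ and $c$ denote positive constants that may change from line to line. They are absolute unless stated otherwise, and they never depend on $A$, its size, $N$ or $\veps$.

\section{Estimates for one sample}\label{one}

Unless stated otherwise, $A=(a_{jk})$ is SPSD with $tr(A)=1$. Write $d_j=a_{jj}$, let $B$ be $A$ with its diagonal set to zero, and define
\[
\sigma:=\|B\|_F,\qquad \Delta:=1-\sigma^2=(1-\|A\|_F^2)+\sum_jd_j^2 .
\]
Then $0<\sum_j d_j^2\le\Delta\le1$ and $a_{jk}^2\le d_jd_k$. The error of one sample is $X=\ww^tB\ww$, with mean $0$ and variance $2\sigma^2$. We compare it with $g^2-1$ through
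\[
M(z):=\E e^{zX},\qquad G(z):=\E e^{z(g^2-1)}=e^{-z}(1-2z)^{-1/2}.
\]
For real $\theta$ and $t$ put
\[
\varphi_\theta(t):=\frac{M(\theta+it)}{M(\theta)},\qquad \gamma_\theta(t):=\frac{G(\theta+it)}{G(\theta)},\qquad\varphi:=\varphi_0 .
\]

\subsection{Comparison with a chi-squared variable}

The first lemma is a variant of familiar moment comparisons; cf.~\cite{ac,st}.

\begin{lemma}\label{moments}
For every real symmetric $B$ with zero diagonal and every integer $k\ge1$,
\[
|\E(\ww^tB\ww)^k|\le\|B\|_F^k\;\E(g^2-1)^k .
\]
\end{lemma}
\begin{proof}
Let $\tilde B$ have entries $|b_{jk}|$. Each mixed moment of $\ww$ lies between $0$ and the same moment of $\bg$, so the left side is at most $\E(\bg^t\tilde B\bg)^k$. The variable $\bg^t\tilde B\bg$ has mean zero. For $l\ge2$ its $l$th cumulant is $2^{l-1}(l-1)!\,tr(\tilde B^l)$, and $0\le tr(\tilde B^l)\le\|B\|_F^l$. Hence its cumulants lie between $0$ and those of $\|B\|_F(g^2-1)$. Moments are polynomials in cumulants with nonnegative coefficients, and the claim follows.
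\end{proof}

Since $\ln G(\theta)=\sum_{k\ge2}2^{k-1}\theta^k/k$, Lemma~\ref{moments} and Jensen's inequality give
\begin{equation}\label{gain}
1\le M(\theta)\le G(\sigma|\theta|)\le e^{-\Delta\theta^2}G(|\theta|),\qquad|\theta|<1/2 .
\end{equation}

\begin{lemma}\label{close}
Let $E(z)=M(z)-G(z)$. For $|\Re z|\le1/3$,
\begin{equation}\label{strip}
|E(z)|+|M(z)-G(\sigma z)|\le C\Delta(1+|z|^4).
\end{equation}
For $|\Re z|\le1/4$ and $|\Im z|\le1$,
\begin{equation}\label{local}
|E'(z)|\le C\Delta|z|,\qquad|E(z)+\Delta z^2|+|M(z)-G(\sigma z)|\le C\Delta|z|^3 .
\end{equation}
\end{lemma}
\begin{proof}
Write $Q(\yy)=\yy^tA\yy$. If the entries of $\yy$ are independent, each being a random sign, a standard normal variable or zero, then
\begin{equation}\label{subg}
\E e^{\alpha Q(\yy)}\le(1-2\alpha)^{-1/2},\qquad0\le\alpha<1/2 .
\end{equation}
Indeed, by convexity it suffices to take $A={\bf a}{\bf a}^t$ with $\|{\bf a}\|=1$, and then the left side equals $\E e^{\sqrt{2\alpha}\,g\,{\bf a}^t\yy}\le\E e^{\alpha g^2}$.

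Let $f=e^{zQ}$. Since $(A\yy)_j^2\le d_jQ(\yy)$,
\[
|\partial_j^4f|=\big|12z^2d_j^2+48z^3d_j(A\yy)_j^2+16z^4(A\yy)_j^4\big|\,|f|\le Cd_j^2(1+|z|^4)e^{2Q/5}.
\]
Replace $w_j$ by $g_j$ for one $j$ at a time, expanding $f$ to third order about $y_j=0$. The first three moments agree, so only the remainders matter. By convexity, $e^{2Q/5}$ is largest at an end point of the segment from $0$ to $y_j$. H\"older's inequality and \eqref{subg} with $\alpha=9/20$ then give
\[
|\E f(\ww)-\E f(\bg)|\le C(1+|z|^4)\sum_jd_j^2\le C\Delta(1+|z|^4).
\]

Next, $Q(\bg)$ is distributed as $\sum_j\lambda_jg_j^2$, where the largest eigenvalue of $A$ satisfies $\lambda_1\ge\|A\|_F^2\ge1-\Delta$. So $\sum_j\lambda_jg_j^2-g_1^2$ has $L^4$ norm at most $C\Delta$. For $a,b\ge0$ we have $|e^{za}-e^{zb}|\le|z||a-b|(e^{a/3}+e^{b/3})$. H\"older's inequality and \eqref{subg} with $\alpha=4/9$ give $|\E f(\bg)-\E e^{zg^2}|\le C\Delta|z|$. This proves the bound on $E$ in \eqref{strip}.

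The derivative $G'$ is bounded on the strip and $1-\sigma\le\Delta$, so $|G(z)-G(\sigma z)|\le C\Delta|z|$. This completes \eqref{strip}. Finally, $E(z)+\Delta z^2$ and $M(z)-G(\sigma z)$ vanish to third order at $0$, so \eqref{local} follows from \eqref{strip} and Cauchy's estimates on discs of radius $1/12$.
\end{proof}

\subsection{The characteristic function at high frequencies}

We use a standard symmetrization inequality; cf.~\cite{go}. Let $I$ and $J$ be disjoint subsets of an index set $S$, and let $\ell$ be a real affine function. Then
\begin{equation}\label{decouple}
\Big|\E\exp\Big(it\sum_{j,k\in S,\,j\ne k}a_{jk}w_jw_k+i\ell(\ww_S)\Big)\Big|^4\le\E\exp\Big(8it\sum_{j\in I,\,k\in J}a_{jk}u_jv_k\Big),
\end{equation}
where the $u_j$ and $v_k$ are independent and equal $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$. To see this, fix the signs outside $I\cup J$. The exponential on the left is then $\exp(2it\sum_{I\times J}a_{jk}w_jw_k)$ times a unimodular function of $\ww_I$ and a unimodular function of $\ww_J$. Two applications of the Cauchy--Schwarz inequality remove these functions and replace each $w_j$ by $w_j-w_j'$.

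The next lemma is the source of the number $8$.

\begin{lemma}\label{gap}
Fix $\sigma_0\in(0,1)$ and $K'\in(8,9]$, and put $T=2\pi/(K'\Delta)$. There is a $c=c(\sigma_0,K')>0$ such that
\[
|\varphi_\theta(t)|\le\exp(-c\min\{1,t^2\})\qquad\text{for }\sigma\ge\sigma_0,\ |\theta|\le1/4,\ |t|\le T .
\]
\end{lemma}
\begin{proof}
Here $c$ may depend on $\sigma_0$ and $K'$. Let $r_j=\sum_{k\ne j}a_{jk}^2$, so that $r_j\le d_j(1-d_j)$ and $\sum_jr_j=\sigma^2$. Omit the indices with $d_j=0$. Using $|a_{jk}|\le(d_j+d_k)/2$, then $d_j\le1-r_j/d_j$, and then Cauchy--Schwarz, we get
\begin{equation}\label{cubic}
\sum_{j\ne k}|a_{jk}|^3\le\sum_jd_jr_j\le\sigma^2-\sum_j\frac{r_j^2}{d_j}\le\sigma^2-\sigma^4=\Delta\sigma^2 .
\end{equation}
Let $\beta_{jk}\in[-\pi,\pi]$ be congruent to $8ta_{jk}$ modulo $2\pi$. The distance from a real number $y$ to $2\pi\mathbb Z$ is at least $|y|(1-|y|/(2\pi))_+$. Jensen's inequality with weights $a_{jk}^2/\sigma^2$, together with \eqref{cubic}, gives
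\[
\sum_{j\ne k}\beta_{jk}^2\ge64t^2\sum_{j\ne k}a_{jk}^2\Big(1-\frac{4|t||a_{jk}|}{\pi}\Big)_+^2\ge64t^2\sigma^2\Big(1-\frac{4|t|\Delta}{\pi}\Big)_+^2\ge ct^2 ,
\]
because $4|t|\Delta/\pi\le8/K'<1$.

By averaging over partitions, there are disjoint $I$ and $J$ for which $\beta^2:=\sum_{I\times J}\beta_{jk}^2$ is at least a quarter of this sum. While $\beta^2>1$ and the block $I\times J$ has more than one entry, delete its lightest row, or its lightest column if there is only one row. Each deletion keeps at least half of $\beta^2$. We end either with $c\min\{1,t^2\}\le\beta^2\le1$, or with a single entry satisfying $1<|\beta_{jk}|\le\pi$.

Put $V=\sum_{I\times J}\beta_{jk}u_jv_k$. The products $u_jv_k$ are integers, so \eqref{decouple} gives $|\varphi(t)|^4\le\E\cos V$. In the case of a single large entry, $\E\cos V\le(3+\cos1)/4$. In the other case $\E V^2=\beta^2/4$. Linear forms in $\uu$ or in $\vv$ have fourth moment at most three times their squared variance, so conditioning and Minkowski's inequality give $\E V^4\le9(\E V^2)^2$. Hence $\E\cos V\le1-\beta^2/8+9\beta^4/384\le1-\beta^2/10$. In both cases
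\[
\E\big[1-\cos t(X-X')\big]=1-|\varphi(t)|^2\ge c\min\{1,t^2\}.
\]

By Lemma~\ref{moments}, $\E X^4\le60$. Since $1-\cos ty\le\min\{1,t^2\}(2+y^2)$, the event $\max\{|X|,|X'|\}>L$ contributes at most $C\min\{1,t^2\}/L$ to the last expectation. Choose $L=L(\sigma_0,K')$ so that this is at most half of the lower bound. On the complementary event, $e^{\theta(X+X')}/M(\theta)^2\ge e^{-L/2}/4$ by \eqref{gain}. Therefore
\[
1-|\varphi_\theta(t)|^2=\frac{\E\big[(1-\cos t(X-X'))e^{\theta(X+X')}\big]}{M(\theta)^2}\ge c\min\{1,t^2\},
\]
as required.
\end{proof}

When $\Delta$ is very small we need more than a gap below $1$. The inequality \eqref{mult} in the next proof, and its use on level sets, follow the method of~\cite{bg}.

\begin{lemma}\label{decay}
Let $\omega(t)=1/|t|+\Delta|t|$. For $|\theta|\le1/4$,
\[
|\varphi_\theta(t)|^{64}\le C\omega(t)\quad(t\ne0),\qquad\int_{-1/\Delta}^{1/\Delta}|\varphi_\theta(t)|^{260}\,dt\le C .
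\]
\end{lemma}
\begin{proof}
We first show that, for an absolute constant $C_1\ge1$ and all $t_1\ne t_2$,
\begin{equation}\label{mult}
|\varphi(t_1)\varphi(t_2)|^{16}\le C_1\,\omega(t_1-t_2).
\end{equation}
Put $s=t_1-t_2$. We may assume $\omega(s)\le1$, which forces $|s|\ge1$ and $\Delta\le1/4$. Write $\varphi(t_1)\overline{\varphi(t_2)}=\E e^{it_1X-it_2X'}$, and condition on $S=\{j:w_j=w_j'\}$ and on the signs outside $S$. Then $\ww_S$ is uniformly distributed, and the conditional expectation has the form on the left of \eqref{decouple} with $t=s$.

Let $0<p\le1/8$. Place each element of $S$ independently in $I$ with probability $4p$ and in $J$ with probability $4p$. Jensen's inequality and \eqref{decouple} give
\[
|\varphi(t_1)\varphi(t_2)|^4\le\E e^{8is\,\uu^tB\vv}.
\]
Now the pairs $(u_j,v_j)$ are independent, equal to each of $(\pm1,0)$ and $(0,\pm1)$ with probability $p/2$, and equal to $(0,0)$ otherwise.

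Replace these pairs one at a time by $\sqrt p\,(g_j,g_j')$. This preserves all moments up to order three, and all coordinates have fourth moment at most $p$. The exponent depends on the $j$th pair only through $u_j(B\vv)_j+v_j(B\uu)_j$. At every stage,
\[
\E(B\vv)_j^4\le3p^2\Big(\sum_ka_{jk}^2\Big)^2+p\sum_ka_{jk}^4\le d_j^2(3p^2+p\Delta),
\]
and likewise for $\uu$. So the $j$th replacement costs at most $Cs^4p\,d_j^2(p^2+p\Delta)$. After all replacements the expectation equals $\det({\rm Id}+64s^2p^2B^2)^{-1/2}\le(8|s|p\sigma)^{-1}$. Hence
\[
|\varphi(t_1)\varphi(t_2)|^4\le\frac1{|s|p}+Cs^4(p^3\Delta+p^2\Delta^2).
\]
The choice $p=\omega(s)^{-1/4}/(8|s|)$ is admissible, and bounds the right side by $C\omega(s)^{1/4}$. This proves \eqref{mult}. Taking $t_2=0$ gives $|\varphi(t)|^{16}\le C_1\omega(t)$.

Let $0<r\le1$ and $m=2C_1r^{-32}$. By \eqref{mult}, any two points of the set $\{|\varphi|\ge r\}$ are at distance at most $m$ or at least $1/(m\Delta)$. An interval of length $2/\Delta$ splits into at most $2m+1$ pieces shorter than $1/(m\Delta)$, and in each piece the set has diameter at most $m$. Its measure in the interval is therefore at most $Cr^{-64}$. Integration over $r$ shows that $\int|\varphi|^{65}\le C$ over every interval of length $2/\Delta$.

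It remains to pass from $\varphi$ to $\varphi_\theta$. Let $0<\theta\le1/4$; negative $\theta$ is treated in the mirror image of the strip. The entire function $M$ is bounded by $G(1/3)<2$ on $0\le\Re z\le1/3$. Hirschman's form of the three lines theorem~\cite{hi}, that is, the Poisson inequality for $\ln|M|$ in this strip, gives
\[
\ln|M(\theta+it)|\le(1-3\theta)\,\E\ln|\varphi(t+\tau)|+3\theta\ln2 .
\]
Here $\tau$ is a random variable with density
\[
\frac{3\sin3\pi\theta}{2(1-3\theta)(\cosh3\pi\tau-\cos3\pi\theta)},
\]
so that $\E|\tau|\le C$ uniformly in $\theta$. Since $1-3\theta\ge1/4$, $|\varphi|\le1$ and $M(\theta)\ge1$, Jensen's inequality yields
\[
|\varphi_\theta(t)|^{4k}\le2^{4k}\,\E|\varphi(t+\tau)|^k,\qquad k\ge1 .
\]
With $k=65$, integration in $t$ gives the second claim. For the first claim take $k=16$. If $|\tau|\le|t|/2$ then $\omega(t+\tau)\le2\omega(t)$, while $\Pr(|\tau|>|t|/2)\le C/|t|\le C\omega(t)$.
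\end{proof}

\section{Hutchinson estimator bounds}\label{bounds}

Let $Z$ be the sum of $N$ independent copies of $X$, let $Y=\chi_N^2-N$, and put $x=N\veps$. The failure probability for $A$ is $\Pr(|Z|>x)$, and $q_N(\veps)=\Pr(|Y|>x)$. By the local limit theorem~\cite[Ch.~VII]{pe}, the density $f_N$ of $Y$ satisfies
\begin{equation}\label{llt}
\sup_y\big|\sqrt{4\pi N}\,f_N(y)-e^{-y^2/(4N)}\big|\to0\qquad\text{as }N\to\infty .
\end{equation}
We also use the Berry--Esseen theorem in the following form~\cite{ks}. For $N$ independent copies of a variable with variance $v$ and third absolute central moment $\mu$, the distribution function of the standardized sum differs from $\Phi$ by at most $\mu/(2v^{3/2}\sqrt N)$.

\subsection{A necessary bound}

The easy half of \eqref{identity} needs no hypothesis.

\begin{theorem}\label{necessary}
For all $N\ge1$ and $\veps>0$ we have $p_N(\veps)\ge q_N(\veps)$.
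\end{theorem}
\begin{proof}
Let all entries of the $n\times n$ matrix $A$ equal $1/n$. Then $\ww^tA\ww=(n^{-1/2}\sum_jw_j)^2$ converges in distribution to $g^2$ as $n\to\infty$. Hence $\Pr(|Z|>x)\to\Pr(|Y|>x)$.
\end{proof}

\subsection{A matching sufficient bound}

Write $\Pr_\theta$ for the law of $Z$ reweighted by $e^{\theta Z}/M(\theta)^N$, and also for the law of $Y$ reweighted by $e^{\theta Y}/G(\theta)^N$. The corresponding characteristic functions are $\varphi_\theta^N$ and $\gamma_\theta^N$. Under $\Pr_\theta$, the variable $Y+N$ is distributed as $\chi_N^2/(1-2\theta)$.

\begin{lemma}\label{interval}
Fix $\sigma_0\in(0,1)$ and $K'\in(8,9]$. Let $\sigma\ge\sigma_0$, $N\ge400$ and $|\theta|\le1/4$, and let $\cI$ be a closed interval of length $s$. Then, with $C=C(\sigma_0,K')$,
\begin{subequations}
\begin{align}
|\Pr(Z\in\cI)-\Pr(\sigma Y\in\cI)|&\le\frac{K'\Delta}{\sigma}\|f_N\|_\infty+\frac{C\Delta(s+1)}N,\label{central}\\
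|{\Pr}_\theta(Z\in\cI)-{\Pr}_\theta(Y\in\cI)|&\le C\Delta(s+1)\big(|\theta|+N^{-1/2}\big).\label{tilted}
\end{align}
\end{subequations}
\end{lemma}
\begin{proof}
All constants in this proof may depend on $\sigma_0$ and $K'$. Put $h=K'\Delta$ and $T=2\pi/h<1/\Delta$. By Selberg's construction~\cite{va}, there are continuous integrable functions $F_-\le{\bf1}_\cI\le F_+$ with $\int|F_\pm-{\bf1}_\cI|=h$ whose transforms $\hat F_\pm(t)=\int F_\pm(y)e^{-ity}dy$ vanish outside $[-T,T]$. In particular $|\hat F_\pm(t)|\le\min\{s,2/|t|\}+h$. This is at most $s+9$, and at most $C/|t|$ for $|t|\le T$.

Suppose that $U$ and $V$ have characteristic functions $\alpha^N$ and $\beta^N$, and that $V$ has density $f$. Put $\rho=\max\{|\alpha|,|\beta|\}$. Fourier inversion gives
\begin{equation}\label{smooth}
|\Pr(U\in\cI)-\Pr(V\in\cI)|\le h\|f\|_\infty+CN\int_{-T}^T\min\{s+1,|t|^{-1}\}\,|\alpha-\beta|\,\rho^{N-1}\,dt .
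\end{equation}
For \eqref{central} take $\alpha=\varphi$ and $\beta(t)=G(i\sigma t)$, so that $\|f\|_\infty=\|f_N\|_\infty/\sigma$. For \eqref{tilted} take $\alpha=\varphi_\theta$ and $\beta=\gamma_\theta$, so that $\|f\|_\infty\le C/\sqrt N$. In both cases $|\beta(t)|\le(1+ct^2)^{-1/4}$. Lemmas~\ref{gap} and~\ref{decay} therefore give, on $[-T,T]$,
\[
\rho(t)\le e^{-c\min\{1,t^2\}},\qquad\rho(t)^{64}\le C\omega(t),\qquad\int_{-T}^T\rho^{260}\,dt\le C .
\]
To bound $\alpha-\beta$ we use Lemma~\ref{close}, the estimate $|1-\gamma_\theta(t)|\le C|t|$, and the identity
\[
M(\theta)\big(\varphi_\theta(t)-\gamma_\theta(t)\big)=E(\theta+it)-E(\theta)+\big(1-\gamma_\theta(t)\big)E(\theta).
\]

For $|t|\le1$ we obtain $|\alpha-\beta|\le C\Delta|t|^3$ in the first case, and $|\alpha-\beta|\le C\Delta(|\theta||t|+t^2)$ in the second. This range contributes to \eqref{smooth} at most $C\Delta(s+1)/N$ and $C\Delta(s+1)(|\theta|+N^{-1/2})$, respectively.

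For $|t|\ge1$ we have $|\alpha-\beta|\le\min\{2,C\Delta t^4\}$ in both cases. If $|t|\le\Delta^{-1/2}$ then $\omega(t)\le2/|t|$, and otherwise $\omega(t)\le2\Delta|t|$. Thus
\[
\frac{|\alpha-\beta|\,\rho^{324}}{|t|}\le
\begin{cases}
C\Delta/t^2,&1\le|t|\le\min\{T,\Delta^{-1/2}\},\\
C\Delta\rho^{260},&\Delta^{-1/2}\le|t|\le T .
\end{cases}
\]
So the range $1\le|t|\le T$ contributes at most $C\Delta Ne^{-c(N-325)}\le C\Delta/N$.
\end{proof}

\begin{theorem}\label{main}
For every $K>8$ there is an $N_0(K)$ with the following property. If $N\ge N_0(K)$ and $K/N\le\veps\le1$, then every SPSD matrix $A$ satisfies
\[
\Pr\big(|tr_H^N(A)-tr(A)|>\veps\,tr(A)\big)\le q_N(\veps).
\]
Hence $p_N(\veps)=q_N(\veps)$.
\end{theorem}
\begin{proof}
The case $A=0$ is trivial, so normalize $tr(A)=1$. Set
\[
\theta=\frac{\veps}{2(1+\veps)}\in\Big[\frac\veps4,\frac14\Big],\qquad\nu=\theta\sqrt N .
\]

\emph{Step 1: $\nu\ge\nu_0$, where $\nu_0$ is a large absolute constant.} Here $N\ge16\nu_0^2$. For $U=Z$ and $U=Y$ define
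\[
\Theta_\pm(U)=\int_0^\infty\theta e^{-\theta s}\,{\Pr}_{\pm\theta}(x\le\pm U\le x+s)\,ds\le1 .
\]
Undoing the reweighting gives
\begin{equation}\label{undo}
\Pr(\pm Z\ge x)=M(\pm\theta)^Ne^{-\theta x}\Theta_\pm(Z),\qquad\Pr(\pm Y\ge x)=G(\pm\theta)^Ne^{-\theta x}\Theta_\pm(Y).
\end{equation}
Put $H=G(\theta)^Ne^{-\theta x}$. Under $\Pr_\theta$, the variable $Y-x$ is distributed as $(1+\veps)(\chi_N^2-N)$. By \eqref{llt}, its density is at least $c/\sqrt N$ on $[0,1/\theta]\subset[0,\sqrt N]$. Hence, for an absolute $c_1\in(0,1]$,
\begin{equation}\label{lower}
\Pr(Y\ge x)=H\Theta_+(Y)\ge c_1H/\nu .
\end{equation}

If $\Delta\nu^2\ge\ln(2\nu/c_1)$, then \eqref{gain}, \eqref{undo} and \eqref{lower} give
\[
\Pr(|Z|\ge x)\le2e^{-\Delta\nu^2}H\le\Pr(Y\ge x),
\]
and we are done. So assume $\Delta\nu^2<\ln(2\nu/c_1)$. By taking $\nu_0$ large we can then make $\Delta$ smaller than any absolute constant. In particular, \eqref{tilted} applies with $\sigma_0=1/2$ and $K'=9$, and it gives
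\[
|\Theta_\pm(Z)-\Theta_\pm(Y)|\le C\Delta(\theta^{-1}+1)(\theta+N^{-1/2})\le C\Delta .
\]
For the upper tail, \eqref{gain} and \eqref{undo} now yield
\begin{equation}\label{up}
\Pr(Z\ge x)\le e^{-\Delta\nu^2}\Pr(Y\ge x)+C\Delta H .
\end{equation}

For the lower tail, \eqref{local} and $G(-\theta)\ge1$ give $M(-\theta)\le G(-\theta)e^{C\Delta\theta^3}$. The series for $\ln G$ gives $G(-\theta)\le G(\theta)e^{-2\theta^3}$. With $y=N\theta^3$ and $C\Delta\le1$, we get
\[
M(-\theta)^N-G(-\theta)^N\le G(\theta)^Ne^{-2y}(e^{C\Delta y}-1)\le C\Delta\,ye^{-y}G(\theta)^N\le C\Delta\,G(\theta)^N .
\]
Therefore \eqref{undo} yields
\begin{equation}\label{down}
\Pr(Z\le-x)\le\Pr(Y\le-x)+C\Delta H .
\end{equation}
Add \eqref{up} and \eqref{down}, and use \eqref{lower} together with $1-e^{-a}\ge a/(1+a)$ for $a=\Delta\nu^2$. The result is
\[
\Pr(|Y|\ge x)-\Pr(|Z|\ge x)\ge\Delta H\Big(\frac{c_1\nu}{1+\ln(2\nu/c_1)}-C\Big),
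\]
which is positive once $\nu_0$ is large. We now fix $\nu_0$.

In the remaining steps $\nu<\nu_0$, so that $K\le x\le4\nu_0\sqrt N$. We must show that $\Pr(|Z|\le x)\ge\Pr(|Y|\le x)$ for large $N$.

\emph{Step 2: $\nu<\nu_0$ and $\sigma$ is small.} If $\sigma=0$ then $Z=0$. Otherwise $X/\sigma$ and $g^2-1$ both have variance $2$, and by Lemma~\ref{moments} both have fourth moment at most $60$. The Berry--Esseen theorem, applied to $Z/\sigma$ and to $Y$, gives
\[
\Pr(|Z|\le x)\ge\Pr(|Y|\le x/\sigma)-C_2/\sqrt N
\]
with an absolute $C_2$. By \eqref{llt} there is an absolute $c_2>0$ such that $f_N(y)\ge c_2/\sqrt N$ for $|y|\le(4\nu_0+1)\sqrt N$ and large $N$. Put $L=C_2/c_2$ and $\sigma_0=8/(8+L)$. If $\sigma<\sigma_0$ then $x/\sigma\ge x+L$, since $x\ge8$. For large $N$ we have $\Pr(x<|Y|\le x+L)\ge2C_2/\sqrt N$, and the claim follows.

\emph{Step 3: $\nu<\nu_0$ and $\sigma\ge\sigma_0$.} Choose $K'$ with $8<K'<\min\{K,9\}$, and apply \eqref{central} to $\cI=[-x,x]$. With $C$ depending on $K$,
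\[
\Pr(|Z|\le x)-\Pr(|Y|\le x)\ge\Pr(x<|Y|\le x/\sigma)-\frac{K'\Delta}\sigma\|f_N\|_\infty-\frac{C\Delta x}N .
\]
The set $\{y:x<|y|\le x/\sigma\}$ has measure $2x(1-\sigma)/\sigma\ge x\Delta/\sigma$. By \eqref{llt}, the right side is thus at least
\[
\frac{\Delta}{\sigma\sqrt{4\pi N}}\Big[x\Big(e^{-x^2/(4\sigma_0^2N)}-o(1)\Big)-K'-o(1)\Big],
\]
where the terms $o(1)$ tend to zero as $N\to\infty$, uniformly in $A$ and $x$. For $K\le x\le N^{1/4}$ the bracket is at least $K-K'-o(1)$. For $N^{1/4}\le x\le4\nu_0\sqrt N$ it is at least $cN^{1/4}-K'-o(1)$. So it is positive for all $N\ge N_0(K)$.

This proves the inequality. The identity follows from Theorem~\ref{necessary}.
\end{proof}

\begin{corollary}\label{iff}
There is an absolute constant $\eta>0$ with the following property. Let $0<\veps\le1$ and $0<\delta\le1/2$, with $\min\{\veps,\delta\}\le\eta$, and let $N\ge1$. Then \eqref{goal} holds with $D=H$ for all SPSD matrices if and only if $q_N(\veps)\le\delta$.
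\end{corollary}
\begin{proof}
Necessity is Theorem~\ref{necessary}. Conversely, suppose $q_N(\veps)\le\delta$. We have $1-q_N(\veps)\le C\veps\sqrt N$, because $\|f_N\|_\infty\le C/\sqrt N$ for $N\ge2$ and $f_1$ is bounded near $0$. Hence $\veps\sqrt N\ge c_0$ for an absolute $c_0>0$. Put $N_1=\max\{N_0(9),(9/c_0)^2\}$. If $N\ge N_1$ then $N\veps\ge9$, and Theorem~\ref{main} applies. If $N<N_1$, then $\veps\ge c_0/\sqrt{N_1}$ and $\delta\ge\min_{N<N_1}q_N(1)>0$. A small enough $\eta$ excludes this case.
\end{proof}

Some restriction on $(\veps,\delta)$ is needed. For the $2\times2$ matrix of ones, a single sample equals $0$ or $2\,tr(A)$. Thus $p_1(0.9)=1$, whereas $q_1(0.9)<0.42$.

\subsection{The threshold is sharp}

For large $N$, too, discreteness can make Hutchinson's estimator worse than the Gaussian one.

\begin{theorem}\label{eight}
For every $K<8$ there is an $x\in(K,8)$ such that $p_N(x/N)>q_N(x/N)$ for all sufficiently large $N$.
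\end{theorem}
\begin{proof}
Take $n\equiv1\pmod8$ so large that $8(n-2)/n>\max\{K,0\}$, and let all entries of the $n\times n$ matrix $A$ equal $1/n$. Then $\sigma^2=1-1/n$ and $X=(W^2-n)/n$, where $W=\sum_jw_j$ is odd. Odd squares are congruent to $1$ modulo $8$, so $X\in(8/n)\mathbb Z$. The span is exactly $8/n$, because $W^2$ takes both values $1$ and $9$.

For $8(n-2)/n<x<8(n-1)/n$, the interval $[-x,x]$ contains $2n-3$ points of this lattice. The lattice local limit theorem~\cite[Ch.~VII]{pe} and \eqref{llt} give, as $N\to\infty$,
\[
\sqrt{4\pi N}\,\Pr(|Z|\le x)\to\frac{16}{\sigma}\Big(1-\frac3{2n}\Big),\qquad\sqrt{4\pi N}\,\Pr(|Y|\le x)\to2x .
\]
Since $1-3/(2n)<(1-1/n)^{3/2}=\sigma^3$, the first limit is less than $16\sigma^2$. It is therefore less than the second limit when $x$ is close enough to $8\sigma^2=8(n-1)/n$.
\end{proof}

\subsection{An explicit, matrix-dependent bound}

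Our last bound has no unspecified constants, and it does not require $A$ to be semi-definite. It combines Lemma~\ref{moments} with the classical use of the Berry--Esseen theorem under a reweighted law~\cite{br,ta}. Define
\[
\Lambda(\veps):=\frac{\veps-\ln(1+\veps)}2,\qquad R(u):=e^{u^2/2}\big(1-\Phi(u)\big).
\]

\begin{theorem}\label{explicit}
Let $A$ be a real symmetric matrix with off-diagonal part $B$. For all $N\ge1$ and $0<\veps\le1$,
\begin{equation}\label{expl}
\Pr\big(|tr_H^N(A)-tr(A)|>\veps\|B\|_F\big)\le2e^{-N\Lambda(\veps)}\min\Big\{1,\;R\Big(\frac{\veps\sqrt{N/2}}{(1+\veps)^2}\Big)+(1+\veps)^6\sqrt{\frac{15}N}\Big\}.
\end{equation}
For SPSD matrices $\|B\|_F\le tr(A)$, so the right side also bounds $p_N(\veps)$.
\end{theorem}
\begin{proof}
Assume $B\ne0$. Let $\xi=\pm\ww^tB\ww/\|B\|_F$, with either sign fixed, and let $S_N$ be the sum of $N$ independent copies of $\xi$. It suffices to bound $\Pr(S_N\ge N\veps)$ by half of the right side of \eqref{expl}.

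Put $m(z)=\E e^{z\xi}$ and $\theta=\veps/(2(1+\veps))$. Then
\[
G'(\theta)=\veps G(\theta),\qquad G(\theta)^2=e^{-2\theta}(1+\veps),\qquad G(\theta)e^{-\theta\veps}=e^{-\Lambda(\veps)}.
\]
By Lemma~\ref{moments}, $G-m$ has nonnegative Taylor coefficients, and it vanishes at $0$. Let $b$ and $v$ be the mean and variance of $\xi$ under the law reweighted by $e^{\theta\xi}/m(\theta)$.

At the point $\theta$ we have $(G-m)'\ge(G-m)/\theta\ge\veps(G-m)$, so $m'\le\veps m$. Thus $0\le b\le\veps$. Next, $\E(\xi-\xi')^2=4$ and $\E(\xi-\xi')^2(\xi+\xi')=2\E\xi^3\ge-16$. Jensen's inequality gives
\[
2v\,m(\theta)^2=\E\big[(\xi-\xi')^2e^{\theta(\xi+\xi')}\big]\ge4e^{-4\theta}.
\]
Since $m(\theta)\le G(\theta)$ and $e^{-2\theta}\ge1-2\theta=1/(1+\veps)$, it follows that $v\ge2/(1+\veps)^2$.

Let $a=60^{1/4}$, the $L^4$ norm of $g^2-1$. As $m(\theta)\ge1$, the reweighted fourth moment of $\xi$ is at most
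\[
G^{(4)}(\theta)=G(\theta)\,\E\big((1+\veps)g^2-1\big)^4\le(1+\veps)^{1/2}\big(a(1+\veps)+\veps\big)^4 .
\]
Since $2/a<3/4$, the reweighted $L^4$ norm of $\xi-b$ is at most
\[
(1+\veps)^{1/8}\big(a(1+\veps)+2\veps\big)\le a(1+\veps)^{1/8}(1+7\veps/4)\le a(1+\veps)^2 .
\]
By Cauchy--Schwarz, the reweighted third absolute central moment $\mu$ then satisfies
\[
\mu/v^{3/2}\le a^2(1+\veps)^4/v\le\sqrt{15}\,(1+\veps)^6 .
\]

As in \eqref{undo},
\[
\Pr(S_N\ge N\veps)\le e^{-N\Lambda(\veps)}\int_0^\infty\theta e^{-\theta s}\,{\Pr}_\theta(0\le S_N-N\veps\le s)\,ds ,
\]
and the integral is at most $1$. Replace $S_N-N\veps$ by a normal variable with mean $N(b-\veps)\le0$ and variance $Nv$. By the Berry--Esseen theorem, this changes the integral by at most $(1+\veps)^6\sqrt{15/N}$. Moving the mean up to $0$ increases the normal density on $[0,\infty)$, and turns the integral into $R(\theta\sqrt{Nv})$. Finally, $R$ is decreasing and $\theta\sqrt{Nv}\ge\veps\sqrt{N/2}/(1+\veps)^2$.
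\end{proof}

Fix $\delta<1$ and let $z=\Phi^{-1}(1-\delta/2)$. If $\veps\to0$ and $N\veps^2/2\to u^2>0$, then both $q_N(\veps)$ and the right side of \eqref{expl} tend to $2(1-\Phi(u))$. So \eqref{expl} certifies a sample size $(2z^2+o(1))\veps^{-2}$, and by Theorem~\ref{necessary} no smaller leading term is possible.

\section{A numerical comparison}\label{numer}

The table lists sample sizes for $\delta=0.05$. The three middle columns are sufficient for every SPSD matrix; the values from \eqref{expl} are rounded up. The last column shows, to three digits, the smallest $N$ that satisfies \eqref{exact}.

\begin{center}
\begin{tabular}{c|rrr|r}
$\veps$ & bound \eqref{six} & bound \eqref{four} & bound \eqref{expl} & necessary\\\hline
$0.05$ & $8\,854$ & $6\,106$ & $3\,850$ & $3\,070$\\
$0.02$ & $55\,334$ & $37\,388$ & $21\,200$ & $19\,200$\\
$0.01$ & $221\,333$ & $148\,546$ & $81\,000$ & $76\,800$
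\end{tabular}
\end{center}

At $\veps=0.01$ the explicit bound is within $6\%$ of the necessary one, while \eqref{six} is almost three times as large. By Corollary~\ref{iff}, condition \eqref{exact} is itself sufficient for small enough $\veps$. Since $\eta$ has not been computed, we do not claim this for the three values in the table.

\section{Conclusions and further thoughts}\label{concl}

We have shown that the worst-case failure probability of Hutchinson's estimator is exactly a chi-squared tail probability when $N$ is large and $N\veps$ is bounded away from $8$ from above, and that the number $8$ is optimal. Together with~\cite{rsa}, this settles the worst-case comparison of the two classical estimators raised in~\cite{at,ra}: in the range of Corollary~\ref{iff}, they need exactly the same number of samples.

For matrices of rank one, Theorem~\ref{main} is a statement about Johnson--Lindenstrauss embeddings. In the same range of $N$ and $\veps$, a random sign matrix with $N$ rows distorts the squared length of any given vector by a relative amount above $\veps$ with probability no larger than a Gaussian matrix does.

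The main remaining question is the size of $N_0(K)$. Our argument was not designed to keep it small, and tracking its constants would give a very large value. We do not know whether \eqref{identity} holds for all $N$ with a moderate constant $K$. We have also left aside tolerances $\veps>1$.

\begin{thebibliography}{99}\small
\bibitem{ac} D. Achlioptas. Database-friendly random projections: Johnson--Lindenstrauss with binary coins. \emph{J. Comput. System Sci.}, 66:671--687, 2003.
\bibitem{at} H. Avron and S. Toledo. Randomized algorithms for estimating the trace of an implicit symmetric positive semi-definite matrix. \emph{J. ACM}, 58(2), Article 8, 2011.
\bibitem{br} R. R. Bahadur and R. Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.}, 31:1015--1027, 1960.
\bibitem{bg} V. Bentkus and F. G\"otze. Uniform rates of convergence in the CLT for quadratic forms in multidimensional spaces. \emph{Probab. Theory Related Fields}, 109:367--416, 1997.
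\bibitem{ck} A. Cortinovis and D. Kressner. On randomized trace estimates for indefinite matrices with an application to determinants. \emph{Found. Comput. Math.}, 22:875--903, 2022.
\bibitem{gp} A. Garivier and E. Pilliat. On sparsity and sub-Gaussianity in the Johnson--Lindenstrauss lemma. \emph{Trans. Mach. Learn. Res.}, 2025. arXiv:2409.06275.
\bibitem{gi} D. Girard. A fast `Monte-Carlo cross-validation' procedure for large least squares problems with noisy data. \emph{Numer. Math.}, 56:1--23, 1989.
\bibitem{go} F. G\"otze. Asymptotic expansions for bivariate von Mises functionals. \emph{Z. Wahrsch. Verw. Gebiete}, 50:333--355, 1979.
\bibitem{ha} E. Hallman. Extremal bounds for Gaussian trace estimation. arXiv:2411.15454, 2024.
\bibitem{hi} I. I. Hirschman. A convexity theorem for certain groups of transformations. \emph{J. Analyse Math.}, 2:209--218, 1953.
\bibitem{hu} M. F. Hutchinson. A stochastic estimator of the trace of the influence matrix for Laplacian smoothing splines. \emph{Comm. Statist. Simulation Comput.}, 19:433--450, 1990.
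\bibitem{ks} V. Korolev and I. Shevtsova. An improvement of the Berry--Esseen inequality with applications to Poisson and mixed Poisson random sums. \emph{Scand. Actuar. J.}, 2012(2):81--105, 2012.
\bibitem{mm} R. A. Meyer, C. Musco, C. Musco and D. P. Woodruff. Hutch++: optimal stochastic trace estimation. In \emph{Symposium on Simplicity in Algorithms}, 142--155, 2021.
\bibitem{pe} V. V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.
\bibitem{pi} I. Pinelis. Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition. \emph{Ann. Statist.}, 22:357--368, 1994.
\bibitem{ra} F. Roosta-Khorasani and U. Ascher. Improved bounds on sample size for implicit matrix trace estimators. \emph{Found. Comput. Math.}, 15:1187--1212, 2015. arXiv:1308.2475.
\bibitem{rsa} F. Roosta-Khorasani, G. J. Sz\'ekely and U. Ascher. Assessing stochastic algorithms for large scale nonlinear least squares problems using extremal probabilities of linear combinations of gamma random variables. \emph{SIAM/ASA J. Uncertain. Quantif.}, 3:61--90, 2015.
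\bibitem{sk} M. Skorski. A modern analysis of Hutchinson's trace estimator. arXiv:2012.12895, 2020.
\bibitem{st} M. Skorski and A. Temperoni. Exact non-oblivious performance of Rademacher random embeddings. arXiv:2303.11774, 2023.
\bibitem{ta} M. Talagrand. The missing factor in Hoeffding's inequalities. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 31:689--702, 1995.
\bibitem{va} J. D. Vaaler. Some extremal functions in Fourier analysis. \emph{Bull. Amer. Math. Soc.}, 12:183--216, 1985.
\end{thebibliography}

\end{document}
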